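\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{subsec}[lemma]{}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\SL}{\mathbf{SL}}
\newcommand{\PGL}{\mathbf{PGL}}
\newcommand{\SO}{\mathbf{SO}}
\newcommand{\Sp}{\mathbf{Sp}}
\newcommand{\SU}{\mathbf{SU}}
\newcommand{\PGU}{\mathbf{PGU}}
\newcommand{\GG}{\mathbf{G}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\lt}{\mathfrak{t}}
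\newcommand{\lu}{\mathfrak{u}}
\newcommand{\lgg}{\mathfrak{g}}
\newcommand{\kbar}{\bar k}
\newcommand{\Tsc}{T^{\mathrm{sc}}}
\newcommand{\Tad}{T^{\mathrm{ad}}}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\rank}{rank}

\title{The classification of Cayley groups\\ over algebraically closed fields,\\ and of absolutely simple Cayley groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A connected linear algebraic group is a Cayley group if it is equivariantly birational to its Lie algebra. It is stably Cayley if this holds after multiplication by a split torus. Borovoi and Kunyavski\u\i\ determined the stably Cayley semisimple groups in characteristic 0. Over an algebraically closed field of characteristic 0 we remove both ``stably'' and ``semisimple'': we determine all Cayley groups, and we show that a torus of dimension one always suffices for stabilization. Over an arbitrary field of characteristic 0 we determine all absolutely simple Cayley groups, and we decide the Cayley property for large classes of semisimple groups.

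\medskip\noindent
2020 Mathematics Subject Classification: 20G15, 14E07, 14L30.

\noindent
Keywords and Phrases: Cayley group, stably Cayley group, Weyl group, equivariant birational invariant.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

Throughout the paper $k$ is a field of characteristic 0 with algebraic closure $\kbar$. A connected linear algebraic $k$-group $G$ acts on itself by conjugation and on $\Lie(G)$ by the adjoint representation. Following Lemire, Popov and Reichstein \cite{LPR}, one calls $G$ \emph{Cayley} if these two $G$-varieties are equivariantly birational over $k$, and \emph{stably Cayley} if $G\times\Gm^r$ is Cayley for some $r\ge0$. The main problem of \cite{LPR}, posed there over an algebraically closed field, is to find all Cayley groups \cite[Problem 1.7]{LPR}. It was solved in that paper for simple groups.

The stable version of the problem is well understood. After the work of \cite{LPR} and \cite{BKLR}, the semisimple case was completed by Borovoi and Kunyavski\u\i. Their theorem is our starting point.

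\begin{theorem}[{\cite[Theorems 0.1--0.3]{BK}}]\label{thm:BK}
A semisimple $k$-group $G$ is stably Cayley if and only if
\begin{equation}\label{eq:dec}
G\simeq R_{l_1/k}G_1\times\dots\times R_{l_s/k}G_s,
\end{equation}
where each $l_i/k$ is a finite field extension and each $G_i$ is an $l_i$-form of
\[
\SL_3,\quad \PGL_{2n+1}\ (n\ge1),\quad \SO_n\ (n\ge3),\quad \Sp_{2n}\ (n\ge1),\quad\text{or}\quad\GG_2,
\]
or an inner $l_i$-form of $\PGL_{2n}$ $(n\ge1)$.
\end{theorem}

This theorem does not say which of these groups are Cayley, nor how large $r$ must be. The following was known. The forms of $\SO_n$ and $\Sp_{2n}$ and the inner forms of $\PGL_n$ are Cayley. Over $\kbar$ the group $\SL_3$ is Cayley (Popov), while $\GG_2$ is not (Iskovskikh \cite{Isk}); see \cite[Theorem 1.31]{LPR}. Over $\kbar$ the group $\GG_2\times\Gm^2$ is Cayley by \cite{LPR}, and so is $\GG_2\times\Gm$ by B\"ohning, Graf von Bothmer and Tschinkel \cite[Proposition 12]{BBT}. Borovoi and Dolgachev \cite{Bo} settled the case of real reductive groups of rank at most 2.

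Our first theorem solves \cite[Problem 1.7]{LPR} in full.

\begin{theorem}\label{thm:closed}
Let $k$ be algebraically closed. Let $G$ be a connected linear algebraic $k$-group, and let $H$ be the quotient of $G$ by its radical. Then $G$ is Cayley if and only if the following two conditions hold:
\begin{enumerate}[\upshape(i)]
\item $H$ is a (possibly empty) direct product of groups from the list
\[
\SL_3,\quad \PGL_n\ (n\ge2),\quad \SO_n\ (n\ge3),\quad \Sp_{2n}\ (n\ge1),\quad \GG_2;
\]
\item if $\GG_2$ occurs among the factors, then either one of the groups
\begin{equation}\label{eq:flex}
\SL_3,\quad \PGL_n\ (n\ge3),\quad \SO_{4n+2}\ (n\ge1)
\end{equation}
also occurs, or the dimension of a Cartan subgroup of $G$ is greater than $\rank H$.
\end{enumerate}
Moreover, if $G$ is stably Cayley, then $G\times\Gm$ is Cayley.
\end{theorem}

In particular, a stably Cayley \emph{reductive} group over $\kbar$ fails to be Cayley exactly when it has a factor $\GG_2$ and its Weyl group contains $-1$, the inversion of a maximal torus. For example, $\GG_2\times\SL_2$, $\GG_2\times\GG_2$ and $\GG_2\times\SO_8$ are not Cayley, whereas $\GG_2^m\times\SL_3$ and $\GG_2^m\times\SO_{10}$ are Cayley for all $m$.

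Now let $k$ be arbitrary. For a $k$-form $G$ of $\SL_n$ or $\PGL_n$ with $n\ge3$, let $\delta(G)\in k^\times/k^{\times2}$ be the class of the quadratic character through which $\Gal(\kbar/k)$ acts on the Dynkin diagram. We call a $k$-group \emph{exceptional} if it is a form of $\GG_2$, a form of $\PGL_3$ with $\delta\ne1$, or a form of $\SL_3$ with $\delta\neq-3$.

\begin{theorem}\label{thm:simple}
For an absolutely simple $k$-group $G$ the following are equivalent:
\begin{enumerate}[\upshape(a)]
\item $G$ is Cayley;
\item $G$ is stably Cayley and not exceptional;
\item $G$ is an arbitrary form of $\SO_n$ $(n\ge5)$, $\Sp_{2n}$ $(n\ge1)$ or $\PGL_{2n+1}$ $(n\ge2)$, an inner form of $\PGL_n$ $(n\ge2)$, or a form of $\SL_3$ with $\delta(G)=-3$.
\end{enumerate}
If $G$ is exceptional, then $G\times\Gm$ is Cayley.
\end{theorem}

This classification was left open in \cite[Remark 1.7]{BKLR}, where the outer forms of $\PGL_{2n+1}$, $n\ge2$, are singled out. Theorem \ref{thm:simple} also gives positive answers to the two questions in the introduction of \cite{Bo}.

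We say that a group is \emph{flexible} if it is a form of one of the groups \eqref{eq:flex}. Among the groups $G_i$ allowed in Theorem \ref{thm:BK}, the flexible ones are those whose Weyl group does not contain $-1$. A group is \emph{of inner type} if it is an inner form of a split group.

\begin{theorem}\label{thm:ss}
Let $G$ be a stably Cayley semisimple $k$-group, written as in \eqref{eq:dec}, and set $d_i=[l_i:k]$.
\begin{enumerate}[\upshape(a)]
\item Let $r\ge0$. Assume that the factors can be numbered so that
\begin{equation}\label{eq:order}
d_i\ \le\ r+\sum_{j<i,\ G_j\text{ flexible}}d_j\qquad\text{whenever $G_i$ is exceptional.}
\end{equation}
Then $G\times\Gm^r$ is Cayley. In particular, $G$ is Cayley if no $G_i$ is exceptional, and $G\times\Gm$ is Cayley if $G$ is of inner type.
\item If no $G_i$ is flexible, then $G$ is Cayley if and only if no $G_i$ is a form of $\GG_2$.
\item Assume that $G$ has absolute rank at most $3$, or that $G$ is of inner type and at most one $G_i$ is an exceptional form of $\SL_3$. Then $G$ is not Cayley if and only if there is an index $i$ such that $G_i$ is exceptional and no $G_j$ with $j\ne i$ is flexible.
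\end{enumerate}
\end{theorem}

If $\sqrt{-3}\in k$, then (c) covers all groups of inner type. Over a nonclosed field, however, Theorem \ref{thm:ss} is not a complete classification. Some products and Weil restrictions involving exceptional groups remain undecided, for instance the real groups $\SL_3\times\SL_3$, $\SL_3\times R_{\C/\R}\SL_2$ and $R_{\C/\R}\GG_2\times\PGL_3$.

The paper is organized in the following way. Section \ref{sec:1} collects known reductions to maximal tori and Cartan subgroups. Sections \ref{sec:2} and \ref{sec:3} contain the constructions of Cayley maps. In Section \ref{sec:4} we attach a quadratic Galois character to a surface with an action of the symmetric group $\Sym_3$. In Section \ref{sec:5} we show that this character also obstructs linearization of certain products, which yields all our non-Cayley groups. Theorems \ref{thm:simple} and \ref{thm:ss} are proved in Section \ref{sec:6}, and Theorem \ref{thm:closed} is deduced in Section \ref{sec:7}.

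\section{Preliminaries on Cayley groups and on maximal tori}\label{sec:1}

In this section we fix notation and state the known results that will be used.

\begin{subsec}
Varieties are quasi-projective and geometrically integral. If a group $\Gamma$ acts on $k$-varieties $X$ and $Y$, then $X\approx Y$ means that they are $\Gamma$-equivariantly birational over $k$. The action on $\A^r$ is always trivial. For a vector bundle $E$, we write $\PP(E)$ for the bundle of lines in $E$.
\end{subsec}

\begin{lemma}[no-name lemma; see {\cite[Section 2.4]{LPR}}]\label{lem:noname}
Let a finite group $\Gamma$ act faithfully on a variety $B$, and let $E$ be a $\Gamma$-linearized vector bundle of rank $r$ on $B$. Then $E\approx B\times\A^r$ by a map over $B$ that is linear on the fibres.
\end{lemma}

\begin{proposition}[{\cite[Corollary 6.5 and Lemma 5.4(c)]{BKLR}}]\label{prop:torus}
Let $G$ be a reductive $k$-group with a maximal $k$-torus $T$ and Weyl group $W$, regarded as a $k$-group. Then $G$ is Cayley if and only if $T\approx\Lie(T)$ as $W$-varieties. If $G$ is Cayley, then so is every inner form of $G$.
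\end{proposition}

\begin{proposition}[{\cite[Section 3.1]{LPR}}]\label{prop:cartan}
Let $G$ be a connected linear algebraic group over an algebraically closed field $k$. Let $C$ and $N$ be the centralizer and the normalizer of a maximal torus, so that $C$ is a Cartan subgroup. Then $G$ is Cayley if and only if $C\approx\Lie(C)$ as $N$-varieties.
\end{proposition}

\begin{subsec}\label{ss:twist}
For $\delta\in k^\times$ let $\chi_\delta\colon\Gal(\kbar/k)\to\{\pm1\}$ be the character $\gamma\mapsto\gamma(\sqrt\delta)/\sqrt\delta$. Let $\Gamma$ be a finite group with a central element $\sigma$ of order 2. We may regard $\chi_\delta$ as a cocycle with values in $\langle\sigma\rangle$ and twist a $\Gamma$-variety $X$ by it. The result $X_\delta$ is again a $\Gamma$-variety over $k$. By Galois descent, $X\approx Y$ implies $X_\delta\approx Y_\delta$, and the twist of a linear representation is a linear representation.
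\end{subsec}

\begin{subsec}\label{ss:tori}
For $n\ge3$ set
\[
\Tsc_n=\{x\in\Gm^n\mid x_1\cdots x_n=1\},\qquad \Tad_n=\Gm^n/\Gm .
\]
The group $\Sym_n\times\langle\sigma\rangle$ acts on these tori, $\Sym_n$ by permutations and $\sigma$ by inversion.

Let $L=k[x]/(x^2-\delta)$, and let $\SU_{n,\delta}$ and $\PGU_{n,\delta}$ be the special and the projective unitary groups of the form $\sum z_i\bar z_i$ on $L^n$. Their diagonal maximal tori are the twists $\Tsc_{n,\delta}$ and $\Tad_{n,\delta}$. In both cases the Weyl group is the constant group $\Sym_n$, and the Lie algebra of the torus is isomorphic to the standard representation $V_n=\{x\in k^n\mid\sum x_i=0\}$. A form $G$ of $\SL_n$ (resp.\ $\PGL_n$) with $\delta(G)=\delta$ is an inner form of $\SU_{n,\delta}$ (resp.\ $\PGU_{n,\delta}$).

The split maximal torus of the split group $\GG_2$, with its Weyl group action, is $\Tsc_3$ with the action of $\Sym_3\times\langle\sigma\rangle$. All forms of $\GG_2$ are inner.
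\end{subsec}

\begin{proposition}[\cite{LPR}, \cite{Bo}]\label{prop:known}
The following $k$-groups are Cayley: all forms of $\SO_n$ and of $\Sp_{2n}$, all inner forms of $\PGL_n$, and all forms of $\SL_3$ with $\delta=-3$.
\end{proposition}

\begin{proof}
For the first three families see \cite[Examples 1.11 and 1.16]{LPR}. By \cite[Section 4]{Bo} the group $\SU_{3,-3}$ is Cayley over $\Q$, hence over $k$. Its inner forms are Cayley by Proposition \ref{prop:torus}.
\end{proof}

\section{A family of Cayley groups}\label{sec:2}

In this section we treat the outer forms of $\PGL_n$ for odd $n\ge5$. We use the moduli space $M_{0,n}$ of $n$ points on a line. Twisted forms of this space, and the role of the parity of $n$, were studied by Florence and Reichstein \cite{FR}; for the relation with the torus $\Tad_n$ see also \cite{HTZ}.

\begin{proposition}\label{prop:PGU}
For odd $n\ge5$, every $k$-form of $\PGL_n$ is Cayley.
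\end{proposition}

\begin{proof}
By Proposition \ref{prop:torus} and Subsection \ref{ss:tori}, we must show that $\Tad_{n,\delta}\approx V_n$ as $\Sym_n$-varieties. For $\delta=1$ this is given by
\[
[x]\mapsto \frac{n}{x_1+\dots+x_n}\,x-(1,\dots,1).
\]
It therefore suffices to show that the equivariant birational type of $\Tad_{n,\delta}$ does not depend on $\delta$. We prove in two steps that $\Tad_{n,\delta}\approx\A^2\times M_{0,n}$.

\medskip\noindent
\emph{Step 1.} We show that $(\PP^1)^n\approx\PGL_2\times M_{0,n}$ as $(\PGL_2\times\Sym_n)$-varieties, where on the right $\PGL_2$ acts on the first factor by left translations and $\Sym_n$ acts on the second factor.

Let $P\subset(\PP^1)^n$ be the set of $n$-tuples of distinct points. The quotient map $P\to M_{0,n}$ is an $\Sym_n$-equivariant $\PGL_2$-torsor. The cycle $(123)$ changes the cross-ratio of the first four points. Hence the kernel of the action of $\Sym_n$ on $M_{0,n}$ does not contain the alternating group, and it is trivial because $n\ge5$.

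Thus the action is generically free, and the torsor descends to a $\PGL_2$-torsor over $K=k(M_{0,n})^{\Sym_n}$. The associated conic over $K$ is the generic fibre of
\[
(P\times\PP^1)/(\PGL_2\times\Sym_n)\longrightarrow M_{0,n}/\Sym_n .
\]
The invariant divisor $\bigcup_i\{(x,y)\mid y=x_i\}$ of $P\times\PP^1$ gives a divisor of odd degree $n$ on this conic. So the conic is isomorphic to $\PP^1_K$, and the torsor over $K$ has a $K$-point. This point is an $\Sym_n$-equivariant rational section $s\colon M_{0,n}\dashrightarrow P$. The map $(g,b)\mapsto g\cdot s(b)$ is the required birational isomorphism.

\medskip\noindent
\emph{Step 2.} Let $L=k[x]/(x^2-\delta)$ and $U=(R_{L/k}\Gm)/\Gm$. The torus $U$ is the twist of $\Gm$ by $\chi_\delta$, so $\Tad_{n,\delta}=U^n/U$. Identify $\PP^1$ with $\PP(L)$. Then $U$ is an open subset of $\PP^1$, and its action on itself by translations extends to an embedding $U\subset\PGL_2$. Passing to $U$-invariant rational functions in Step 1, we obtain
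\[
\Tad_{n,\delta}\approx (U\backslash\PGL_2)\times M_{0,n},
\]
with $\Sym_n$ acting trivially on the first factor. The stabilizer of $[1]\in\PP(L)$ is a split Borel subgroup of $\PGL_2$ that meets $U$ trivially. It embeds as an open subset into the surface $U\backslash\PGL_2$, which is therefore $k$-rational.
\end{proof}

\section{More Cayley groups}\label{sec:3}

In this section we show that one extra variable makes an exceptional group Cayley, and that the Lie algebra of a flexible group supplies such a variable. For $\GG_2$ over an algebraically closed field the next proposition is due to \cite[Proposition 12]{BBT}, where it is obtained from a Pfaffian construction. The proof below is different and works over $\Q$.

\begin{proposition}\label{prop:one}
If $H$ is a $k$-form of $\SL_3$, $\PGL_3$ or $\GG_2$, then $H\times\Gm$ is Cayley. In other words, $H\times\A^1\approx\Lie(H)\times\A^1$ as $H$-varieties.
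\end{proposition}

\begin{proof}
Set $\Gamma=\Sym_3\times\langle\sigma\rangle$ and $T=\Tad_3$. On $\Gm^3$ consider the function
\[
h(x)=\frac{x_1x_2+x_2x_3+x_3x_1}{x_1+x_2+x_3}.
\]
It is symmetric and homogeneous of degree 1, and $h(x^{-1})=h(x)^{-1}$. Hence $x\mapsto([x],h(x))$ gives $\Gm^3\approx T\times\Gm$, where $\Sym_3$ acts trivially on the last factor and $\sigma$ inverts it.

Let $\Lambda$ be the one-dimensional representation of $\Gamma$ on which $\Sym_3$ acts trivially and $\sigma$ acts by $-1$. The substitution $x\mapsto(1-x)/(1+x)$ turns inversion into change of sign. Applying it to the factor $\Gm$ and to each coordinate of $\Gm^3$, we get
\[
T\times\Lambda\approx T\times\Gm\approx\Gm^3\approx\Lie(\Gm^3)\simeq\Lie(T)\times\Lambda .
\]
Since $\Gamma$ acts faithfully on $T$ and on $\Lie(T)$, Lemma \ref{lem:noname} yields
\begin{equation}\label{eq:one}
T\times\A^1\approx\Lie(T)\times\A^1\quad\text{as $\Gamma$-varieties.}
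\end{equation}

The isomorphism $\Tad_3\to\Tsc_3$, $[x]\mapsto(x_2/x_3,\,x_3/x_1,\,x_1/x_2)$, is equivariant with respect to the automorphism of $\Gamma$ that fixes $\sigma$ and the even permutations and multiplies the odd permutations by $\sigma$. Hence \eqref{eq:one} holds also for $T=\Tsc_3$. By Subsection \ref{ss:twist} it holds for $\Tad_{3,\delta}$ and $\Tsc_{3,\delta}$. We conclude by Subsection \ref{ss:tori} and Proposition \ref{prop:torus}.
\end{proof}

\begin{lemma}\label{lem:flex}
If $H$ is a flexible $k$-group, then $\Lie(H)\approx\PP(\Lie(H))\times\A^1$ as $H$-varieties.
\end{lemma}

\begin{proof}
Over $\kbar$ the Lie algebra carries a nonzero invariant form of odd degree $2a+1$: the form $\operatorname{tr}(x^3)$ for $\SL_3$ and $\PGL_n$, and the Pfaffian for $\SO_{4n+2}$. Taking invariants commutes with extension of scalars, so there is a nonzero invariant form $p$ of this degree over $k$. Let $q$ be the Killing quadratic form. Then $p/q^a$ is invariant and homogeneous of degree 1, and $x\mapsto([x],\,p(x)/q(x)^a)$ is the required map.
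\end{proof}

\section{A birational invariant of $\Sym_3$-surfaces}\label{sec:4}

In this section we define the discriminant of an $\Sym_3$-surface and compute it in two cases. The idea of extracting birational invariants from the weights at fixed points is that of Kontsevich, Pestun and Tschinkel \cite{KPT}. Invariants of this kind were used in \cite[Section 7.6]{HKT} to reprove Iskovskikh's theorem. Here we record the Galois action on the fixed locus.

\begin{subsec}\label{ss:Phi}
Fix a 3-cycle $\rho\in\Sym_3$, a transposition $\tau\in\Sym_3$, and a primitive cube root of unity $\zeta\in\kbar$. For any $\Sym_3$-variety $X$ over $k$ define the \emph{modified Galois action} on $X(\kbar)$ by
\[
\gamma*x=\begin{cases}\gamma x&\text{if }\gamma\zeta=\zeta,\\ \tau\gamma x&\text{if }\gamma\zeta=\zeta^{-1}.\end{cases}
\]
This is an action of $\Gal(\kbar/k)$ and it commutes with $\tau$, because $\tau$ is an involution defined over $k$.

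Now let $X$ be a smooth projective surface with a faithful action of $\Sym_3$. The fixed locus $X_{\kbar}^{\rho}$ is smooth. By the \emph{type} of a fixed point, or of the component containing it, we mean the unordered pair of eigenvalues of $\rho$ on the tangent space of $X$. Isolated fixed points have type $(\zeta,\zeta)$, $(\zeta,\zeta^2)$ or $(\zeta^2,\zeta^2)$, and fixed curves have type $(1,\zeta)$ or $(1,\zeta^2)$.

If $x$ has type $(a,b)$, then $\gamma x$ has type $(\gamma a,\gamma b)$ and $\tau x$ has type $(a^{-1},b^{-1})$. Hence the modified action preserves $X_{\kbar}^\rho$ and preserves types. In particular, it permutes the finite set
\[
\Phi(X)=\{\text{components of $X_{\kbar}^\rho$ of type $(\zeta,\zeta)$, $(\zeta,\zeta^2)$ or $(1,\zeta)$}\}.
\]
\end{subsec}

\begin{definition}
The \emph{discriminant} $\disc(X)\colon\Gal(\kbar/k)\to\{\pm1\}$ is the sign of the modified action on $\Phi(X)$.
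\end{definition}

\begin{proposition}\label{prop:disc}
If $X$ and $X'$ are smooth projective surfaces with faithful $\Sym_3$-actions and $X\approx X'$, then $\disc(X)=\disc(X')$.
\end{proposition}

\begin{proof}
An equivariant birational map of smooth projective surfaces is a composition of blow-ups of $(\Sym_3\times\Gal(\kbar/k))$-orbits of $\kbar$-points and of inverses of such blow-ups. So we may assume that $X'$ is the blow-up of $X$ in one orbit $\Omega$. Since $\langle\rho\rangle$ is normal, there are three cases.

If $\Omega$ does not meet $X_{\kbar}^\rho$, the fixed locus does not change.

Suppose that $\Omega$ consists of isolated fixed points. Over a point of type $(\zeta,\zeta)$ lies a fixed curve of type $(1,\zeta)$. Over a point of type $(\zeta^2,\zeta^2)$ lies a fixed curve of type $(1,\zeta^2)$. Over a point of type $(\zeta,\zeta^2)$ lie two fixed points, of types $(\zeta,\zeta)$ and $(\zeta^2,\zeta^2)$. Thus the projection induces a bijection $\Phi(X')\to\Phi(X)$, compatible with the modified action.

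Finally, suppose that $\Omega$ lies on fixed curves. Write $\Omega=\Omega_1\sqcup\Omega_2$, where $\Omega_i$ consists of the points of type $(1,\zeta^i)$. The strict transforms of the fixed curves keep their types, and over each point of $\Omega$ there is one new isolated fixed point, of type $(\zeta,\zeta^2)$. Hence
\[
\Phi(X')\simeq\Phi(X)\sqcup\Omega_1\sqcup\Omega_2
\]
as sets with the modified action. The map $\tau\colon\Omega_1\to\Omega_2$ is an isomorphism of such sets, so the two new contributions to the sign cancel.
\end{proof}

We may therefore define the discriminant of any surface with a faithful $\Sym_3$-action by means of an equivariant smooth projective model.

\begin{lemma}\label{lem:bundle}
Let $Z$ be a smooth projective $\Sym_3$-variety, and let $E$ be an $\Sym_3$-linearized vector bundle of rank at least $2$ on $Z$. Assume that $X=\PP(E)$ is a geometrically rational surface on which $\Sym_3$ acts faithfully. Then $\disc(X)=1$.
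\end{lemma}

\begin{proof}
The variety $Z_{\kbar}$ is a point or $\PP^1$. Either $\rho$ acts trivially on it, or $\rho$ has exactly two fixed points, with tangent eigenvalues $\zeta$ and $\zeta^2$. The modified action preserves tangent eigenvalues, so in both cases it preserves each component of $Z_{\kbar}^\rho$.

Every component of $X_{\kbar}^\rho$ has the form $\PP(E_{Z',\lambda})$, where $Z'$ is a component of $Z_{\kbar}^\rho$ and $E_{Z',\lambda}$ is the subbundle of $E|_{Z'}$ on which $\rho$ acts by a cube root of unity $\lambda$. As in Subsection \ref{ss:Phi}, the modified action on the total space of $E$ takes a $\lambda$-eigenvector of $\rho$ to a $\lambda$-eigenvector. Hence it preserves each $\PP(E_{Z',\lambda})$, and it is trivial on $\Phi(X)$.
\end{proof}

\begin{lemma}\label{lem:tori}
We have $\disc(\Tad_{3,\delta})=\chi_\delta$ and $\disc(\Tsc_{3,\delta})=\chi_{-3\delta}$.
\end{lemma}

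\begin{proof}
In both cases the cocharacter lattice is hexagonal. Its six shortest nonzero vectors define a smooth complete fan, stable under $\Sym_3\times\langle\sigma\rangle$. We take as a model the twist by $\chi_\delta$ of the corresponding toric surface.

The element $\rho$ is a rotation of order 3 and preserves no nonzero cone of the fan. Hence all its fixed points lie in the torus. They are the points $[1:a:a^2]$ in the adjoint case and $(a,a,a)$ in the simply connected case, where $a^3=1$. By translation, all three points have the same type as the identity element, namely $(\zeta,\zeta^2)$. Thus $\Phi$ is identified with the group of cube roots of unity, and inversion is an odd permutation of it.

An element $\gamma$ of the Galois group acts on these points of the twisted torus by $a\mapsto a^{\chi_{-3}(\gamma)\chi_\delta(\gamma)}$. The transposition $\tau$ acts by $a\mapsto a^{-1}$ in the adjoint case and trivially in the simply connected case. Therefore the modified action is $a\mapsto a^{\chi_\delta(\gamma)}$ in the first case and $a\mapsto a^{\chi_{-3\delta}(\gamma)}$ in the second.
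\end{proof}

\section{A family of non-Cayley groups}\label{sec:5}

By \eqref{eq:one}, a nontrivial discriminant does not prevent $X\times\A^1$ from being birational to a linear representation. In this section we show that the obstruction does survive multiplication by an $n$-dimensional variety with a faithful action of $(\Z/2\Z)^n$ and a fixed point. The proof combines the going-down principle of Koll\'ar and Szab\'o \cite[Appendix]{RY} with the idea behind the incompressible symbols of Kresch and Tschinkel \cite{KT}.

\begin{proposition}\label{prop:product}
Let $X$ be a geometrically rational $k$-surface with a faithful action of $\Sym_3$. Let $n\ge0$, and let $Y$ be a smooth $n$-dimensional $k$-variety with a faithful action of $A=(\Z/2\Z)^n$ and a fixed point $y\in Y(k)$. If $X\times Y\approx M$ for a linear representation $M$ of $\Gamma=\Sym_3\times A$, then $\disc(X)=1$.
\end{proposition}

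\begin{proof}
We may assume that $X$ is smooth and projective. We shall find a birational copy of $X$ in the $A$-fixed locus of an iterated blow-up of $\PP(M\oplus k)$, and then show that it is a projective bundle.

\medskip\noindent
\emph{Step 1.} We construct an invariant valuation of $K=k(X\times Y)$. Choose local parameters $y_1,\dots,y_n$ at $y$ that are eigenvectors for $A$. Expansion in these parameters gives an embedding
\[
K\hookrightarrow k(X)(\!(y_1)\!)\cdots(\!(y_n)\!).
\]
It is $\Gamma$-equivariant, where $\Sym_3$ acts on the coefficients and $A$ changes the signs of the variables. Let $v$ be the restriction to $K$ of the standard valuation of rank $n$ of this field of iterated Laurent series. Then $v$ is $\Gamma$-invariant and trivial on $k(X)$. Its residue field is $k(X)$, with the given action of $\Sym_3$ and the trivial action of $A$.

\medskip\noindent
\emph{Step 2.} Set $P_0=\PP(M\oplus k)$, and identify $k(P_0)$ with $K$. The projection to $X$ is a $\Gamma$-equivariant rational map $P_0\dashrightarrow X$. It is given by a $\Gamma$-stable linear system. Functorial principalization \cite[Theorem 3.35]{Ko}, applied to the base ideal of this system, gives a sequence
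\[
P_m\to P_{m-1}\to\dots\to P_0
\]
of blow-ups with smooth $\Gamma$-stable centres, defined over $k$, such that $P_m\to X$ is a morphism.

Let $F_j\subset P_j$ be the centre of $v$ on $P_j$, viewed as a closed integral subscheme. It is $\Gamma$-stable, and we have equivariant inclusions
\[
k(F_0)\subset k(F_1)\subset\dots\subset k(F_m)\subset k(X)
\]
into the residue field of $v$. Hence each $F_j$ is geometrically integral and is fixed pointwise by $A$. Since $v$ is trivial on $k(X)$, the morphism $P_m\to X$ takes the generic point of $F_m$ to the generic point of $X$. The composite $k(X)\to k(F_m)\to k(X)$ is the identity, so $k(F_m)=k(X)$.

\medskip\noindent
\emph{Step 3.} Let $j$ be the least index with $k(F_j)=k(X)$. The fixed locus $P_j^A$ is smooth. At each of its points $A$ acts faithfully on the tangent space of $P_j$, hence on the normal space of $P_j^A$. A faithful representation of $A$ has dimension at least $n$, and $\dim P_j=n+2$. Therefore $\dim P_j^A\le2$, and the surface $F_j$ is a connected component of $P_j^A$.

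If $j=0$, then $F_0=\PP(E)$, where $E\subset M\oplus k$ is a three-dimensional eigenspace of $A$. It is stable under $\Sym_3$.

Let $j>0$. Let $Z\subset P_{j-1}$ be the centre of the blow-up and $\mathcal N$ its normal bundle. By the choice of $j$, the map $F_j\to F_{j-1}$ is not birational. So $F_j$ lies in the exceptional divisor $\PP(\mathcal N)$, and it is a connected component of $\PP(\mathcal N)^A$. The components of $\PP(\mathcal N)^A$ are the bundles $\PP(E)$, where $E$ is an eigenbundle of $A$ in the restriction of $\mathcal N$ to a component of the smooth scheme $Z^A$. Thus $F_{j-1}$ is a component of $Z^A$, and $F_j=\PP(E)$ for an eigenbundle $E$ on $F_{j-1}$. This bundle is $\Sym_3$-linearized because $\Sym_3$ commutes with $A$. Its rank is at least 2 because $F_j\to F_{j-1}$ is not birational.

In both cases Lemma \ref{lem:bundle} gives $\disc(F_j)=1$. Since $F_j\approx X$, Proposition \ref{prop:disc} gives $\disc(X)=1$.
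\end{proof}

\begin{lemma}[well known]\label{lem:minus}
If the Weyl group of a root system of rank $n$ contains $-1$, then there are $n$ mutually orthogonal roots. The corresponding reflections generate a subgroup isomorphic to $(\Z/2\Z)^n$.
\end{lemma}

\begin{proof}
Let $\alpha$ be a root and $s_\alpha$ its reflection. The element $-s_\alpha$ of the Weyl group fixes $\alpha$, so it is a product of reflections in roots orthogonal to $\alpha$ \cite[Ch.~V, \S3.3]{Bou}. It acts as $-1$ on $\alpha^\perp$. Hence these roots form a root system of rank $n-1$ whose Weyl group contains $-1$, and we conclude by induction.
\end{proof}

\begin{corollary}\label{cor:non}
Let $H$ be an exceptional $k$-group. Let $G'$ be a semisimple $k$-group of inner type, possibly trivial, whose Weyl group $W'$ contains $-1$. Then $H\times G'$ is not Cayley.
\end{corollary}

\begin{proof}
Assume that $H\times G'$ is Cayley. By Proposition \ref{prop:torus} we may suppose that $G'$ is split and that $H$ is $\PGU_{3,\delta}$, $\SU_{3,\delta}$ or the split group $\GG_2$. Let $T\subset H$ be the torus of Subsection \ref{ss:tori}. Let $T'\subset G'$ be a split maximal torus, of dimension $n$, and let $A\simeq(\Z/2\Z)^n$ be a subgroup of $W'$ given by Lemma \ref{lem:minus}. It acts faithfully on $T'$ and fixes $1\in T'(k)$. By Proposition \ref{prop:torus},
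\begin{equation}\label{eq:TT}
T\times T'\approx\Lie(T)\oplus\Lie(T'),
\end{equation}
equivariantly for the Weyl group of $H\times G'$.

If $H$ is $\PGU_{3,\delta}$ or $\SU_{3,\delta}$, then Proposition \ref{prop:product} gives $\disc(T)=1$. By Lemma \ref{lem:tori} this means that $\delta$, respectively $-3\delta$, is a square. So $H$ is not exceptional, a contradiction.

If $H=\GG_2$, then \eqref{eq:TT} is also equivariant for the central element $\sigma$, which inverts $T$ and acts trivially on $T'$. We extend scalars to the rational function field $k(t)$ and twist \eqref{eq:TT} by $\chi_t$ as in Subsection \ref{ss:twist}. We find that $\Tsc_{3,t}\times T'$ is $(\Sym_3\times A)$-equivariantly birational over $k(t)$ to a linear representation. By Proposition \ref{prop:product} and Lemma \ref{lem:tori}, $-3t$ is a square in $k(t)$, which is false.
\end{proof}

\begin{remark}
For $G'=1$, Corollary \ref{cor:non} contains Iskovskikh's theorem on $\GG_2$ and Dolgachev's theorems on the real groups $\SL_3$ and $\PGU_3$ \cite[Appendix A]{Bo}. Their proofs use the classification of elementary links between rational surfaces, which is not needed here.
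\end{remark}

\section{Proof of Theorems \ref{thm:simple} and \ref{thm:ss}}\label{sec:6}

\begin{proof}[Proof of Theorem \ref{thm:simple}]
The implication (a)$\Rightarrow$(b) follows from Corollary \ref{cor:non} with $G'=1$. The implication (b)$\Rightarrow$(c) follows from Theorem \ref{thm:BK}, and (c)$\Rightarrow$(a) from Propositions \ref{prop:known} and \ref{prop:PGU}. The last assertion is contained in Proposition \ref{prop:one}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ss}]
(a) Write $H_i=R_{l_i/k}G_i$ and $\lgg_i=\Lie(H_i)$. Weil restriction takes equivariant birational isomorphisms to equivariant birational isomorphisms, and it takes $\A^1_{l_i}$ to $\A^{d_i}_k$. So we have the following relations between $H_i$-varieties.
\begin{enumerate}[(1)]
\item If $G_i$ is not exceptional, then $H_i\approx\lgg_i$, by Propositions \ref{prop:known} and \ref{prop:PGU}.
\item If $G_i$ is exceptional, then $H_i\times\A^{d_i}\approx\lgg_i\times\A^{d_i}$, by Proposition \ref{prop:one}.
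\item If $G_i$ is flexible, then $\lgg_i\approx B_i\times\A^{d_i}$ for some $H_i$-variety $B_i$, by Lemma \ref{lem:flex}.
\end{enumerate}
We regard them as relations between $G$-varieties, via the projections $G\to H_i$.

For $0\le i\le s$ set $Y_i=\A^r\times\lgg_1\times\dots\times\lgg_i$. We claim that $Y_{i-1}\times H_i\approx Y_i$ for $i\ge1$. If $G_i$ is not exceptional, this follows from (1). If $G_i$ is exceptional, then by (3) and \eqref{eq:order} we have $Y_{i-1}\approx B\times\A^{d_i}$ for some $G$-variety $B$. Now (2) gives
\[
Y_{i-1}\times H_i\approx B\times\A^{d_i}\times H_i\approx B\times\A^{d_i}\times\lgg_i\approx Y_i .
\]
Applying the claim for $i=1,\dots,s$ in turn, we obtain $\A^r\times G\approx\A^r\times\Lie(G)$. Hence $G\times\Gm^r$ is Cayley. If $G$ is of inner type, then all $d_i$ equal 1, so \eqref{eq:order} holds with $r=1$.

\medskip
(b) The forms of $\SL_3$ and $\PGL_3$ are flexible, so they do not occur. If no $G_i$ is a form of $\GG_2$, then no $G_i$ is exceptional, and $G$ is Cayley by (a). Otherwise $G_{\kbar}\simeq\GG_2\times G'$, where the Weyl group of $G'$ contains $-1$. By Corollary \ref{cor:non} the group $G_{\kbar}$ is not Cayley, hence neither is $G$.

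\medskip
(c) If no $G_i$ is exceptional, then $G$ is Cayley by (a), as asserted. Assume that some $G_i$ is exceptional.

If $G$ has rank at most 3, then $d_i=1$ and $G=G_i\times G'$ with $G'$ of rank at most 1. The group $G'$ is of inner type and has no flexible factor, and $G$ is not Cayley by Corollary \ref{cor:non}.

Now let $G$ be of inner type, so that all $d_j$ equal 1. If some $G_j$ is flexible and not exceptional, we number it first. Then \eqref{eq:order} holds with $r=0$, so $G$ is Cayley, and there is no index as in (c). Otherwise every flexible factor is an exceptional form of $\SL_3$, and by assumption there is at most one such factor. Let $G_i$ be this factor if it exists, and any exceptional factor if not. Then no $G_j$ with $j\neq i$ is flexible, and $G$ is not Cayley by Corollary \ref{cor:non}.
\end{proof}

\section{Proof of Theorem \ref{thm:closed}}\label{sec:7}

In this section $k$ is algebraically closed, so $\GG_2$ is the only exceptional group. Steps 1 and 2 below follow the reductions of \cite[Section 4]{LPR}.

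\medskip\noindent
\emph{Step 1.} We describe a Cartan subgroup. Choose a Levi decomposition $G=G_0\ltimes R_u$, where $R_u$ is the unipotent radical, and a maximal torus $T\subset G_0$. Let $W$ be the Weyl group of $G_0$, and let $C_u$ be the centralizer of $T$ in $R_u$. Set $\lt=\Lie(T)$ and $\lu=\Lie(C_u)$.

The centralizer of $T$ in $G$ is $C=T\times C_u$. The normalizer $N$ acts on $C$ and on $\Lie(C)$ through $N/T=W\ltimes C_u$, and it acts on $T$ and on $\lt$ through $W$. The logarithm is an $N$-equivariant isomorphism of varieties $C_u\to\lu$. By Proposition \ref{prop:cartan}, $G$ is Cayley if and only if
\begin{equation}\label{eq:C}
T\times\lu\approx\lt\times\lu\quad\text{as $N$-varieties.}
\end{equation}

Let $Z\simeq\Gm^z$ be the identity component of the centre of $G_0$. Then $H=G_0/Z$, and $T_H=T/Z$ is a maximal torus of $H$, with Weyl group $W$. Set $\lt_H=\Lie(T_H)$. As $W$ acts trivially on $Z$, the $Z$-torsor $T\to T_H$ is an open subset of a direct sum of $z$ line bundles on $T_H$, each of them $W$-linearized. Lemma \ref{lem:noname} and complete reducibility give
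\begin{equation}\label{eq:Z}
T\approx T_H\times\A^z,\qquad \lt\simeq\lt_H\times\A^z\qquad\text{as $W$-varieties.}
\end{equation}
Set $e=z+\dim\lu=\dim C-\rank H$.

\medskip\noindent
\emph{Step 2.} We show that (i) and (ii) are necessary. Assume that $G$ is Cayley. We restrict \eqref{eq:C} to the subgroup $W$ of $N/T$, which acts linearly on $\lu$. By Lemma \ref{lem:noname} and \eqref{eq:Z} we obtain $T_H\times\A^e\approx\lt_H\times\A^e$. Hence $H\times\Gm^e$ is Cayley, and (i) follows from Theorem \ref{thm:BK}.

If (ii) fails, then $e=0$, so $H$ itself is Cayley. But in that case $H$ has a factor $\GG_2$ and no flexible factor, which contradicts Theorem \ref{thm:ss}(b).

\medskip\noindent
\emph{Step 3.} We show that (i) and (ii) are sufficient. By (i) and Theorem \ref{thm:ss}(a), the group $H\times\Gm$ is Cayley, that is,
\begin{equation}\label{eq:H}
T_H\times\A^1\approx\lt_H\times\A^1\qquad\text{as $W$-varieties.}
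\end{equation}
If $H$ has no factor $\GG_2$, or has a flexible factor, then $H$ is Cayley by Theorem \ref{thm:ss}(a), and $T\approx\lt$ by \eqref{eq:Z}. If $z>0$, then $T\approx\lt$ by \eqref{eq:Z} and \eqref{eq:H}. In these cases \eqref{eq:C} follows on multiplying by $\lu$.

By (ii), it remains to treat the case $\lu\neq0$. Since $\lu$ is nilpotent, the space $\mathfrak a=\lu/[\lu,\lu]$ is nonzero. The group $C_u$ acts trivially on $\mathfrak a$, so $N$ acts on it through $W$. Let $B$ be either $T$ or $\lt$. By Lemma \ref{lem:noname} there is a nonzero $W$-invariant rational function on $B\times\mathfrak a$ that is linear in the second argument. Its pull-back $\ell$ to $B\times\lu$ is $N$-invariant, and the map $(b,x)\mapsto(b,\ell(b,x),[x])$ gives
\[
B\times\lu\approx B\times\A^1\times\PP(\lu)\qquad\text{as $N$-varieties.}
\]
By \eqref{eq:Z} and \eqref{eq:H} we have $T\times\A^1\approx\lt\times\A^1$ as $W$-varieties, hence as $N$-varieties. Therefore
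\[
T\times\lu\approx T\times\A^1\times\PP(\lu)\approx\lt\times\A^1\times\PP(\lu)\approx\lt\times\lu,
\]
which is \eqref{eq:C}. Thus $G$ is Cayley.

\medskip
Finally, let $G$ be stably Cayley. Multiplication by a torus does not change $H$, so (i) holds by Step 2. A Cartan subgroup of $G\times\Gm$ has dimension greater than $\rank H$. Hence $G\times\Gm$ satisfies both (i) and (ii), and it is Cayley. \qed

\begin{thebibliography}{BKLR}

\bibitem[BBT]{BBT}
C.~B\"ohning, H.-C.~Graf von Bothmer and Yu.~Tschinkel,
\emph{Equivariant birational geometry of cubic fourfolds and derived categories}, with an appendix by B.~Hassett, arXiv:2303.17678.

\bibitem[Bo]{Bo}
M.~Borovoi,
\emph{Real reductive Cayley groups of rank 1 and 2}, with an appendix by I.~Dolgachev, J.~Algebra \textbf{436} (2015), 35--60.

\bibitem[BK]{BK}
M.~Borovoi and B.~Kunyavski\u\i,
\emph{Stably Cayley semisimple groups}, Doc. Math., Extra Volume: Alexander S.~Merkurjev's Sixtieth Birthday (2015), 85--112.

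\bibitem[BKLR]{BKLR}
M.~Borovoi, B.~Kunyavski\u\i, N.~Lemire and Z.~Reichstein,
\emph{Stably Cayley groups in characteristic zero}, Int. Math. Res. Not. IMRN (2014), 5340--5397; arXiv:1207.1329.

\bibitem[Bou]{Bou}
N.~Bourbaki,
\emph{Groupes et alg\`ebres de Lie, Chapitres 4, 5 et 6}, Hermann, Paris, 1968.

\bibitem[FR]{FR}
M.~Florence and Z.~Reichstein,
\emph{The rationality problem for forms of $\overline M_{0,n}$}, Bull. Lond. Math. Soc. \textbf{50} (2018), 148--158.

\bibitem[HKT]{HKT}
B.~Hassett, A.~Kresch and Yu.~Tschinkel,
\emph{Symbols and equivariant birational geometry in small dimensions}, in: Rationality of Varieties, Progr. Math. \textbf{342}, Birkh\"auser, 2021.

\bibitem[HTZ]{HTZ}
B.~Hassett, Yu.~Tschinkel and Zh.~Zhang,
\emph{Rationality of forms of $\overline{\mathcal M}_{0,n}$}, arXiv:2402.03062.

\bibitem[Isk]{Isk}
V.~A.~Iskovskikh,
\emph{Two non-conjugate embeddings of $S_3\times Z_2$ into the Cremona group II}, in: Algebraic Geometry in East Asia, Hanoi 2005, Adv. Stud. Pure Math. \textbf{50} (2008), 251--267.

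\bibitem[Ko]{Ko}
J.~Koll\'ar,
\emph{Lectures on Resolution of Singularities}, Ann. of Math. Stud. \textbf{166}, Princeton Univ. Press, 2007.

\bibitem[KPT]{KPT}
M.~Kontsevich, V.~Pestun and Yu.~Tschinkel,
\emph{Equivariant birational geometry and modular symbols}, J.~Eur. Math. Soc. \textbf{25} (2023), 153--202.

\bibitem[KT]{KT}
A.~Kresch and Yu.~Tschinkel,
\emph{Equivariant Burnside groups and representation theory}, Selecta Math. (N.S.) \textbf{28} (2022); arXiv:2108.00518.

\bibitem[LPR]{LPR}
N.~Lemire, V.~L.~Popov and Z.~Reichstein,
\emph{Cayley groups}, J.~Amer. Math. Soc. \textbf{19} (2006), 921--967.

\bibitem[RY]{RY}
Z.~Reichstein and B.~Youssin,
\emph{Essential dimensions of algebraic groups and a resolution theorem for $G$-varieties}, with an appendix by J.~Koll\'ar and E.~Szab\'o, Canad. J. Math. \textbf{52} (2000), 1018--1056.

\end{thebibliography}

\end{document}
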